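\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{W^{1,p}_0(\Omega)}
\newcommand{\WL}{W^{1,p}_0(\Omega)\cap L^\infty(\Omega)}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\title[Multiplicity for non-coercive Leray--Lions problems]{Multiplicity results for non-coercive Leray--Lions problems with superlinear growth in the gradient}
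\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35J62, 35J92, 35B45}
\keywords{Quasilinear elliptic equations, superlinear growth in the gradient, a priori bounds, upper solutions, degree theory}

\begin{document}

\begin{abstract}
We study the Dirichlet problem
$$
-\dv a(x,u,\nabla u)=F(x,u,\nabla u),\qquad u\in\WL,
$$
for a Leray--Lions operator with measurable coefficients in a bounded Lipschitz domain. The function $F$ is non-coercive in $u$. Its gradient part is positive, grows faster than $|\nabla u|^{p-1}$, at an arbitrarily slow rate, and at most like $|\nabla u|^p$. We prove that the solutions are a priori bounded and that there are at least two of them for small data. This answers, for this class, the question of Jeanjean and Sirakov on multiplicity for general non-coercive problems with natural growth. We also obtain an Ambrosetti--Prodi alternative and the blow-up rate of the large solutions. The method allows Sobolev supercritical terms. For instance, $-\Delta_pu=u^s+\mu(x)|\nabla u|^q$ has a positive solution whenever $s>p-1$, $ps/(s+1)<q\le p$ and $\mu$ lies between two positive constants. Examples show that the growth conditions in the a priori bound are sharp.
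\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<\infty$. This paper deals with the problem
$$
-\dv a(x,u,\nabla u)=F(x,u,\nabla u),\qquad u\in\WL. \leqno{(P)}
$$
On the domain and the operator we assume, for some $0<\alpha\le\Lambda$,
$$
\left\{\begin{array}{c}
\Omega\subset\R^N,\ N\ge2, \mbox{ is a bounded Lipschitz domain},\\[1mm]
a \mbox{ is a Carath\'eodory function},\quad a(x,z,\xi)\cdot\xi\ge\alpha|\xi|^p,\quad |a(x,z,\xi)|\le\Lambda|\xi|^{p-1},\\[1mm]
(a(x,z,\xi)-a(x,z,\xi'))\cdot(\xi-\xi')>0\ \mbox{ for }\xi\ne\xi'.
\end{array}\right.\leqno{\mathbf{(A)}}
$$
Growth in the gradient is measured by a function $\psi(y)=y^{p-1}\ell(y)$, where
\begin{equation}\label{ell}
\begin{array}{c}
\ell:[0,+\infty[\,\to[0,+\infty[\ \mbox{ is continuous, non-decreasing and unbounded},\\[1mm]
\ell(y)/y\ \mbox{ is non-increasing}.
\end{array}
\end{equation}
Examples are $\psi(y)=y^q$ with $p-1<q\le p$ and $\psi(y)=y^{p-1}\ln(1+\ln(1+y))$. We fix a finite exponent $\tau>\max\{1,N/p\}$ and assume
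$$
\left\{\begin{array}{c}
F \mbox{ is a Carath\'eodory function and}\\[1mm]
F(x,z,\xi)\ge\mu_1\psi(|\xi|)+c(x)(z^+)^{p-1}-b(x)\big(1+(z^-)^{p-1}\big),\\[1mm]
F(x,z,\xi)\le\mu_2\psi(|\xi|)+b(x)(1+|z|)^s,\\[1mm]
\mbox{with } 0<\mu_1\le\mu_2,\quad b,c\in L^\tau(\Omega),\quad b\ge0,\quad c^+\not\equiv0.
\end{array}\right.\leqno{\mathbf{(F)}}
$$
As part of (F), we require that either $s=p-1$, or $s>p-1$ and there is $q\in\,]p-1,p]$ with
\begin{equation}\label{exps}
\liminf_{y\to\infty}\frac{\psi(y)}{y^q}>0,\qquad (s-p+1)(p-q)<(q-p+1)\Big(p-\frac N\tau\Big).
\end{equation}
If $b$ and $c$ are bounded, $\tau$ can be taken arbitrarily large and the last inequality becomes $q>ps/(s+1)$. Equations are understood in the weak sense, with test functions in $\WL$. All solutions are continuous on $\overline\Omega$, see Lemma \ref{global}.

The two models we have in mind are, with $\mu_1\le\mu(x)\le\mu_2$,
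\begin{align}
-\Delta_pu&=\lambda c(x)|u|^{p-2}u+\mu(x)|\nabla u|^q+h(x),\label{model1}\\
-\Delta_pu&=c(x)u^s+\mu(x)|\nabla u|^q,\qquad u>0.\label{model2}
\end{align}

When $\lambda c\le0$, the existence theory for \eqref{model1} has long been available for general Leray--Lions operators, see \cite{BMP2,FM} for $q=p$ and \cite{GMP} for $q<p$. The non-coercive case is different. After an observation of Sirakov \cite{Si}, Jeanjean and Sirakov \cite{JS} proved that, for $p=q=2$, $c\gneqq0$, $\mu$ constant and small data, \eqref{model1} has two bounded solutions. Their existence theorem covers general divergence form equations, but their second solution comes from an exact change of variable that makes the problem variational. They asked whether multiplicity holds for more general non-coercive problems with natural growth, see \cite[Open Problem 1]{JS} and the discussion around it.

The first test case of this question, the Laplacian with non-constant $\mu$, was solved by Arcoya, De Coster, Jeanjean and Tanaka \cite{ADJT} for $h\gneqq0$, and by De Coster and Jeanjean \cite{DJ} for $h$ of any sign. Souplet \cite{So} and De Coster, Fern\'andez and Jeanjean \cite{DFJ} allowed $\mu$ to degenerate. In \cite{DFJ}, $c$ may also change sign if its positive and negative parts are separated. Nornberg and Sirakov \cite{NS} treated fully nonlinear uniformly elliptic operators. In these works the gradient term is quadratic and the boundary is at least of class $C^{1,1}$. The a priori bounds rest on the Hopf lemma, either through weighted inequalities or through a boundary weak Harnack inequality; see also \cite{RSS}. The Hopf lemma fails for measurable coefficients and in Lipschitz domains. For $p\ne2$, the known multiplicity results \cite{AB,CM,DF1} require $q=p$ and a change of variable that removes the gradient term, as does \cite{DF2} for a general sign-changing $c$. To our knowledge the question has remained open for Leray--Lions operators, and even for \eqref{model1} with $q=p\ne2$ and non-constant $\mu$. We know of no second solution of \eqref{model1} when $p-1<q<p$, even for the Laplacian with constant coefficients.

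Problem \eqref{model2} is usually studied by blow-up, with $s$ subcritical and $q<ps/(s+1)$, so that the gradient term disappears in the limit; see Ruiz \cite{Ru} and \cite{BF}. For $q=p$ and $\mu$ constant one can again change variables \cite{FGRU}. For $q>ps/(s+1)$ and constant coefficients, Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGV} ($p=2$) and Filippucci, Sun and Zheng \cite{FSZ} obtained interior gradient estimates by the Bernstein method. That method differentiates the equation and is not available under (A) and (F).

\medskip

Our first result is an a priori bound for
$$
-\dv a(x,u,\nabla u)=F(x,u,\nabla u)+t\phi(x),\qquad u\in\WL, \leqno{(Q_t)}
$$
where $\phi\in L^\tau(\Omega)$ and $\phi\gneqq0$.

\begin{thm}\label{T1}
Assume $(A)$ and $(F)$. There is $M>0$ such that, if $t\ge0$ and $u$ solves $(Q_t)$, then
$$\|u\|_\infty+t\le M.$$
The constant $M$ depends on $a$ and $F$ only through $\alpha,\Lambda,\mu_1,\mu_2,\psi,s,b,c$.
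\end{thm}

\begin{remark}
No condition of Keller--Osserman type is placed on $\psi$, no sign on $c$, and $s$ is not limited by the Sobolev exponent. In Section \ref{S5} we show that the theorem fails for $\psi(y)=y^{p-1}$, and that it fails for $q=ps/(s+1)$ when $p<N$ and $s>N(p-1)/(N-p)$.
\end{remark}

The next theorem is our answer to the question of \cite{JS}.

\begin{thm}\label{T2}
Assume $(A)$ and $(F)$. There is $\eps_0>0$, depending only on $N$, $p$, $\tau$, $\alpha$, $\Lambda$, $\mu_2\ell(1)$ and $\diam\Omega$, with the following property. Suppose that, for some $\rho\in\,]0,1]$ and $b_0\ge0$ with $\|b_0\|_\tau\le\eps_0\rho^{p-1}$,
$$F(x,z,\xi)\le\mu_2\psi(|\xi|)+b_0(x)\qquad\mbox{for }0\le z\le\rho.$$
Then $(P)$ has two solutions $u_1$, $u_2$ with $\max u_1<\rho<\max u_2$.
\end{thm}

In particular, \eqref{model1} has two solutions for all $p>1$ and $p-1<q\le p$ as soon as $\lambda>0$, $c^+\not\equiv0$ and $\lambda\|c^+\|_\tau+\|h^+\|_\tau\le\eps_0$. For \eqref{model2} we obtain the following.

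\begin{cor}\label{C1}
Assume $(A)$. Let $s>p-1$, $ps/(s+1)<q\le p$, $c\in L^\infty(\Omega)$ with $c\gneqq0$, and $0<\mu_1\le\mu(x)\le\mu_2$. Then the problem
$$-\dv a(x,u,\nabla u)=c(x)u^s+\mu(x)|\nabla u|^q,\qquad u\in\WL,$$
has a positive solution, and its positive solutions form a bounded subset of $L^\infty(\Omega)$.
\end{cor}

When $a$ does not depend on $u$, smallness can be replaced by the existence of an upper solution.

\begin{definition}
A function $\beta\in W^{1,p}(\Omega)\cap C(\overline\Omega)$ is an \emph{upper solution} of $(P)$ if $\beta\ge0$ on $\partial\Omega$ and $-\dv a(x,\beta,\nabla\beta)\ge F(x,\beta,\nabla\beta)$ in the weak sense.
\end{definition}

\begin{thm}\label{T3}
Assume $(A)$ and $(F)$ with $a=a(x,\xi)$. Suppose that for every $R>0$ there is a modulus of continuity $\omega_R$ such that
$$|F(x,z,\xi)-F(x,z',\xi)|\le\omega_R(|z-z'|)\,\phi(x)\qquad\mbox{for }|z|,|z'|\le R,$$
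and that $(Q_t)$ has an upper solution for some $t\in\R$. Then there is $t^*\in\R$ such that
\begin{enumerate}
\item[(i)] for $t<t^*$, $(Q_t)$ has at least two solutions $u_1\lneqq u_2$;
\item[(ii)] for $t=t^*$, $(Q_t)$ has at least one solution;
\item[(iii)] for $t>t^*$, $(Q_t)$ has no solution.
\end{enumerate}
\end{thm}

\begin{remark}
If $F(x,0,0)\le C\phi(x)$, then $0$ is an upper solution for $t\le -C$. Thus Theorem \ref{T3} applies to \eqref{model1} for every $\lambda>0$, with $\phi=|c|+h^+$, or with $\phi=1$ if the data are bounded. The thresholds for one and for two solutions coincide although no strong comparison principle is available. Compare with \cite{AR}, where that principle plays a central role.
\end{remark}

We finally turn to the dependence on $\lambda$ in
$$
-\dv a(x,\nabla u)=\lambda c(x)|u|^{p-2}u+H(x,\nabla u)+h(x),\qquad u\in\WL, \leqno{(P_\lambda)}
$$
where $H$ is a Carath\'eodory function and
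$$
\mu_1\psi(|\xi|)\le H(x,\xi)\le\mu_2\psi(|\xi|),\qquad c,h\in L^\tau(\Omega),\qquad c^+\not\equiv0. \leqno{\mathbf{(H)}}
$$

\begin{thm}\label{T4}
Assume $(A)$ and $(H)$. Suppose that, for some $\eps>0$, problem $(P_0)$ with $h+\eps c^+$ in place of $h$ has an upper solution. Then there are $\lambda_0,C>0$ such that, for $\lambda\in\,]0,\lambda_0[$,
\begin{enumerate}
\item[(i)] $(P_\lambda)$ has two solutions $u_{\lambda,1}\lneqq u_{\lambda,2}$ with
$$\|u_{\lambda,1}\|_\infty\le C,\qquad \max u_{\lambda,2}\ge C^{-1}\lambda^{-1/(p-1)},$$
and $u_{\lambda,2}/\max u_{\lambda,2}\to1$ in $L^1(\Omega)$ as $\lambda\to0^+$;
\item[(ii)] if $\liminf_{y\to\infty}\psi(y)/y^q>0$ for some $q>p-1$, every solution of $(P_\lambda)$ satisfies $\|u\|_\infty\le C\lambda^{-1/(p-1)}$.
\end{enumerate}
\end{thm}

\begin{remark}
The hypothesis holds if $\|h^+\|_\tau<\eps_0$: apply Theorem \ref{T2} to $H+h+\eps c^++\eps(z^+)^{p-1}$ with $\eps$ small. It is close to necessary when $c\ge0$. Indeed, by Lemma \ref{lower}, a solution of $(P_\lambda)$ with $0<\lambda\le1$ is an upper solution of $(P_0)$ with $h-C\lambda c$ in place of $h$. For $p=q=2$ and the Laplacian, the rate $1/\lambda$ was found in \cite{DJ}, where the lower estimate requires $\mu$ constant.
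\end{remark}

\begin{thm}\label{T5}
Assume $(A)$ and $(H)$ with $c\gneqq0$ and $h\lneqq0$. For every $\lambda>0$, $(P_\lambda)$ has a solution that is negative in $\Omega$ and a solution with positive maximum.
\end{thm}

This was known for the Laplacian with quadratic growth \cite[Corollary 1.6]{DJ}. For $q=p$ and $\mu$ constant, two solutions of \eqref{model1} were found in \cite{DF1}.

\medskip

Our strategy is that of De Coster and Jeanjean \cite{DJ}. The positivity of the gradient term bounds all solutions from below, whatever their sign. The two sides of the gradient term are then used separately to bound them from above, and adding a large source shows that the total degree is zero. The lower bound extends \cite[Lemma 3.1]{DJ}, which goes back to an idea of \cite{APP}.

The new point is the upper bound. We show that a solution with a large maximum is nearly equal to that maximum on most of $\Omega$ (Proposition \ref{flat}). Near the maximum point we use an exponential change of variable whose exponent depends on the solution. At all larger scales, the lower bound on the gradient term makes the oscillation decay geometrically, and a chain of balls carries the information into the interior. The behaviour of solutions at the boundary is never needed. Combining an exponential change with the weak Harnack inequality is an idea of \cite{NS,DFJ}. Estimating the gradient on balls by testing against a cut-off function is done for $q>p$ in \cite{DP}. A similar flattening is known on the coercive side $\lambda\to0^-$ for the Laplacian \cite{Po}. We need $\mu_1>0$ and divergence form, so the results of \cite{So,DFJ} on degenerate $\mu$ and those of \cite{NS} are not contained in ours.

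Section \ref{S2} collects the tools, Section \ref{S3} contains the a priori bounds, and the remaining theorems are proved in Section \ref{S4}. Sharpness is discussed in Section \ref{S5}, and some questions are listed in Section \ref{S6}. The degree we use is constructed in the Appendix.

\medskip
\noindent{\bf Notations.} We write $z^\pm=\max\{\pm z,0\}$, $p'=p/(p-1)$ and $\gamma=\min\{1,p-1\}$. The relation $u\lneqq v$ means $u\le v$ and $u\not\equiv v$. Suprema and infima are essential, $B_R$ is a ball of radius $R$, and $\fint$ is the mean value. The space $E=\{u\in C(\overline\Omega)\mid u=0\mbox{ on }\partial\Omega\}$ carries the uniform norm, and $X=E\cap\W$ the norm $\|u\|_\infty+\|\nabla u\|_p$.

\section{Preliminary results}\label{S2}

By \eqref{ell}, distinguishing $y\le k$ from $y\ge k$, we have for all $k>0$ and $y\ge0$
\begin{equation}\label{sandwich}
\ell(k)\,(y^{p-1}-k^{p-1})\le\psi(y)\le\ell(k)\Big(y^{p-1}+\frac{y^p}{k}\Big).
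\end{equation}

\begin{definition}
An \emph{elliptic pair} $(u,A)$ consists of a function $u\in W^{1,p}_{loc}$ and a measurable vector field $A$ with $A\cdot\nabla u\ge\alpha|\nabla u|^p$ and $|A|\le\Lambda|\nabla u|^{p-1}$ a.e. We write $(u,A,G)\in\mathcal E$ if $(u,A)$ is an elliptic pair in $\Omega$, $u\in\WL$, $G\in L^1(\Omega)$ and $-\dv A=G$.
\end{definition}

If $(u,A,G)\in\mathcal E$ and $m>0$, then $(-u,-A,-G)$ and $(u/m,A/m^{p-1},G/m^{p-1})$ also belong to $\mathcal E$. The next two lemmas are classical, and their proofs use only the inequalities defining an elliptic pair. For the first, see \cite{Tr}, \cite[Theorem 3.13]{MZ} and \cite[Chapter 7]{PS}. For the second, see \cite[Chapter 4]{LU} and \cite{Se}.

\begin{lem}[Weak Harnack inequality]\label{WH}
Let $(y,Y)$ be an elliptic pair in $B_{4R}$, with $y\ge0$ bounded and $-\dv Y\ge-K|\nabla y|^{p-1}-f$, where $0\le f\in L^\tau(B_{4R})$ and $0\le KR\le\kappa$. Then, with $C=C(N,p,\tau,\alpha,\Lambda,\kappa)$,
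$$\Big(\fint_{B_R}y^\gamma\Big)^{1/\gamma}\le C\Big(\inf_{B_R}y+\big(R^{p-N/\tau}\|f\|_\tau\big)^{1/(p-1)}\Big).$$
\end{lem}

\begin{lem}\label{global}
Let $(u,A)$ be an elliptic pair with $u\in\W$ and $-\dv A=G\in L^1(\Omega)$. Let $0\le g\in L^\tau(\Omega)$.
\begin{enumerate}
\item[(i)] If $G\le g(1+u^{p-1})$ on $\{u>0\}$, then $\sup u^+\le C(1+\|u^+\|_p)$.
\item[(ii)] If $\|u\|_\infty\le R$ and $|G|\le g+K|\nabla u|^p$, then $u\in E$ and $\|u\|_{C^{0,\delta}(\overline\Omega)}\le C$ for some $\delta>0$.
\end{enumerate}
The constants depend only on $\Omega,p,\tau,\alpha,\Lambda,\|g\|_\tau$ and, in {\rm(ii)}, on $R$ and $K$.
\end{lem}

We use the upper bound on the gradient term through the following lemma. The ball in its statement need not be contained in $\Omega$.

\begin{lem}\label{spread}
Let $(v,V,G)\in\mathcal E$ with $v\le1$, and extend $v$ by zero to $\R^N$. Suppose that
$$G\le K|\nabla v|^{p-1}+\alpha(p-1)\sigma|\nabla v|^p+f\qquad\mbox{on }\{v>0\},$$
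where $K\ge0$, $\sigma\ge1$ and $0\le f\in L^\tau(\Omega)$. If $\sup_{B_R}v=1$ and $KR\le\kappa$, then
$$\fint_{B_R}(1-v^+)\le C\big(\sigma^{p-1}R^{p-N/\tau}\|f\|_\tau\big)^{\gamma/(p-1)},\qquad C=C(N,p,\tau,\alpha,\Lambda,\kappa).$$
\end{lem}

\begin{proof}
Let $w=e^{\sigma(v^+-1)}\le 1$. Let $W=(\sigma w)^{p-1}V$ on $\{v>0\}$ and $W=0$ elsewhere, and extend $f$ by zero. Then $(w,W)$ is an elliptic pair in $\R^N$. Given $0\le\varphi\in C_c^\infty(\R^N)$, put $\chi_\delta=\min\{v^+/\delta,1\}$ and test with $(\sigma w)^{p-1}\chi_\delta\varphi\in\WL$. Since $V\cdot\nabla\chi_\delta\ge0$,
\begin{align*}
\int\chi_\delta\,W\cdot\nabla\varphi&\le\int\big(G-\alpha(p-1)\sigma|\nabla v|^p\big)(\sigma w)^{p-1}\chi_\delta\varphi\\
&\le\int\big(K|\nabla w|^{p-1}+\sigma^{p-1}f\big)\varphi.
\end{align*}
Letting $\delta\to0$, we see that Lemma \ref{WH} applies to $(1-w,-W)$, with source $\sigma^{p-1}f$. We conclude since $\inf_{B_R}(1-w)=0$ and $1-v^+\le2(1-w)\le2(1-w)^\gamma$.
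\end{proof}

\begin{cor}\label{small}
There is $\eps_0>0$, depending on the quantities listed in Theorem \ref{T2}, with the following property. If $(u,A,G)\in\mathcal E$, $0<m=\sup u\le1$ and $G\le\mu_2\psi(|\nabla u|)+f$ on $\{u>0\}$, with $0\le f\in L^\tau(\Omega)$, then $\|f\|_\tau>\eps_0m^{p-1}$.
\end{cor}

\begin{proof}
Let $v=u/m$. By \eqref{sandwich} with $k=1$, we have on $\{v>0\}$
$$m^{1-p}G\le\mu_2\ell(1)(|\nabla v|^{p-1}+|\nabla v|^p)+m^{1-p}f.$$
Apply Lemma \ref{spread} in a ball of radius $2\diam\Omega$ centred in $\Omega$. On this ball the mean value of $1-v^+$ is at least $1/2$.
\end{proof}

\begin{lem}\label{compact}
Let $(u_j)\subset\W$ be bounded in $L^\infty(\Omega)$ and satisfy
$$-\dv a(x,z_j,\nabla u_j)=G_j,\qquad |G_j|\le g+K|\nabla u_j|^p,$$
with $g\in L^\tau(\Omega)$ and $z_j$ measurable. Then $(u_j)$ is bounded in $X$. If $z_j=u_j$, or if $(z_j)$ is bounded in $X$, then a subsequence of $(u_j)$ converges in $X$.
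\end{lem}

\begin{proof}
Testing with $\sinh((K+1)u_j/\alpha)$ bounds $\|\nabla u_j\|_p$, hence also $\|G_j\|_1$. By Lemma \ref{global}, along a subsequence $u_j\to u$ uniformly and weakly in $\W$. We may also assume $z_j\to z$ a.e., so that $a(x,z_j,\nabla u)\to a(x,z,\nabla u)$ in $L^{p'}$. As $\int G_j(u_j-u)\to0$, we obtain
$$\int_\Omega\big(a(x,z_j,\nabla u_j)-a(x,z_j,\nabla u)\big)\cdot\nabla(u_j-u)\to0.$$
By the Leray--Lions lemma \cite[Lemma 5]{BMP1}, this implies $\nabla u_j\to\nabla u$ in $L^p$.
\end{proof}

A continuous map $(\theta,u)\mapsto\cN_\theta(u)$ from $[0,1]\times X$ to $L^1(\Omega)$ is called \emph{admissible} if, for each $R$, there are $g\in L^\tau(\Omega)$ and $K$ such that $|\cN_\theta(u)|\le g+K|\nabla u|^p$ whenever $\|u\|_\infty\le R$. The same term is used for maps without parameter. By (F) and \eqref{sandwich}, $\cF(u)=F(\cdot,u,\nabla u)$ is admissible. A \emph{solution for} $\cN$ is a function $u\in X$ with $-\dv a(x,u,\nabla u)=\cN(u)$. The following result is proved in the Appendix.

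\begin{thm}\label{degree}
Assume $(A)$. To each admissible $\cN$ and each bounded open set $U\subset E$ with no solution for $\cN$ on $\partial U$, one can assign an integer $d(\cN,U)$ such that
\begin{enumerate}
\item[(i)] $d(\cN,U)$ depends only on the restriction of $\cN$ to $\overline U\cap X$, and $d(0,U)=1$ if $0\in U$;
\item[(ii)] if $U_1\subset U$ is open and contains all solutions lying in $U$, then $d(\cN,U)=d(\cN,U_1)$; in particular $d(\cN,U)=0$ if $U$ contains no solution;
\item[(iii)] if $\cN_\theta$ is admissible and has no solution on $\partial U$ for any $\theta\in[0,1]$, then $d(\cN_0,U)=d(\cN_1,U)$.
\end{enumerate}
\end{thm}

\section{A priori bounds}\label{S3}

We begin with the bound from below.

\begin{lem}\label{lower}
Let $0\le b\in L^\tau(\Omega)$. There is $M_0>0$ such that, if $\theta\in[0,1]$, $(u,A,G)\in\mathcal E$ and
$$G\ge\theta\mu_1\psi(|\nabla u|)-\theta b\,(u^-)^{p-1}-b\qquad\mbox{on }\{u<0\},$$
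then $u\ge-M_0$.
\end{lem}

\begin{proof}
Testing with $w=u^-$ gives
\begin{equation}\label{test}
\alpha\int_\Omega|\nabla w|^p+\theta\mu_1\int_\Omega\psi(|\nabla w|)\,w\le\theta\int_\Omega bw^p+\int_\Omega bw.
\end{equation}
Since $\tau>\max\{1,N/p\}$, the embedding $\W\subset L^{p\tau'}(\Omega)$ is compact, and so
$$\int_\Omega bw^p\le\frac\alpha4\int_\Omega|\nabla w|^p+C\int_\Omega w^p.$$
For every $\delta>0$ there is $C_\delta$ such that $y^{p-1}z\le\delta(y^p+z^p)+C_\delta\,yz^{p-1}$ for all $y,z\ge0$. Indeed, the first term suffices unless $y$ and $z$ are comparable. The Poincar\'e inequality in $W^{1,1}_0(\Omega)$, applied to $w^p$, then yields
$$\int_\Omega w^p\le C\int_\Omega w^{p-1}|\nabla w|\le C\delta\int_\Omega(w^p+|\nabla w|^p)+CC_\delta\int_\Omega|\nabla w|^{p-1}w.$$
Taking $\delta$ small, we find $K$ independent of $w$ such that
$$\int_\Omega bw^p\le\frac\alpha2\int_\Omega|\nabla w|^p+K\int_\Omega|\nabla w|^{p-1}w.$$
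As $\ell$ is unbounded, \eqref{sandwich} gives $\mu_1\psi(y)\ge Ky^{p-1}-C$. Hence \eqref{test} implies
$$\frac\alpha2\int_\Omega|\nabla w|^p\le\int_\Omega(b+C)w\le C\|\nabla w\|_p.$$
Thus $w$ is bounded in $\W$, and Lemma \ref{global}(i), applied to $-u$, ends the proof.
\end{proof}

\begin{lem}\label{cacc}
Let $(v,V,G)\in\mathcal E$ with $|v|\le1$ and $G\ge-g$, where $0\le g\in L^\tau(\Omega)$. If $B_{4\rho}\subset\Omega$, then
$$\fint_{B_{2\rho}}|\nabla v|^p\le C\rho^{-p},\qquad\fint_{B_\rho}(G+g)\le C\rho^{-p},$$
where $C$ depends only on $\Omega,p,\tau,\alpha,\Lambda$ and $\|g\|_\tau$.
\end{lem}

\begin{proof}
We have $\int_{B_{4\rho}}g\le C\rho^{N-N/\tau}\le C\rho^{N-p}$. Let $\eta$ be a standard cut-off function between $B_{2\rho}$ and $B_{3\rho}$. Testing with $(1-v)\eta^p$ gives
$$\alpha\int|\nabla v|^p\eta^p\le2p\Lambda\int|\nabla v|^{p-1}\eta^{p-1}|\nabla\eta|+2\int g\eta^p,$$
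and the first estimate follows from Young's inequality. If now $\eta$ is a cut-off function between $B_\rho$ and $B_{2\rho}$, then $\int(G+g)\eta=\int V\cdot\nabla\eta+\int g\eta\le C\rho^{N-p}$ by the first estimate.
\end{proof}

The next proposition is the core of the paper.

\begin{prop}\label{flat}
Let $s$ be as in $(F)$ and let $0\le g\in L^\tau(\Omega)$. Let $(u_n,A_n,G_n)\in\mathcal E$ satisfy $u_n\ge-M_0$, $m_n=\sup u_n\to\infty$ and
\begin{equation}\label{two}
\mu_1\psi(|\nabla u_n|)-m_n^{p-1}g\le G_n\le\mu_2\psi(|\nabla u_n|)+m_n^{s}g.
\end{equation}
Then $v_n=u_n/m_n\to1$ in $L^1(\Omega)$ and $|\nabla v_n|^{p-1}\to0$ in $L^1_{loc}(\Omega)$.
\end{prop}

\begin{proof}
We drop the index $n$ and take $n$ so large that $m\ge \max\{1,M_0\}$ and $\ell(m)>1$. Then $|v|\le1$, and $v^-\to0$ uniformly. Constants are independent of $n$.

\step{Step 1: Choice of a scale.}
By \eqref{exps}, we can fix $\nu\in\,]0,1[$ such that
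$$\nu s<p-\frac N\tau-\frac{(s-p+1)(p-q)}{q-p+1},$$
where the last term is omitted if $s=p-1$. The continuous function $r\mapsto r\,\ell(mr^{\nu-1})$ exceeds $1$ at $r=1$, and it is at most $\ell(1)mr^\nu$ on $]0,1]$. Hence there is $r=r_n\in\,]0,1[$ with
\begin{equation}\label{scale}
r\,\ell(mr^{\nu-1})=1.
\end{equation}
Since $r\le1/\ell(m)$, we have $r\to0$. We claim that
\begin{equation}\label{source}
r^{\,p-N/\tau-\nu(p-1)}\,m^{s-p+1}\to0.
\end{equation}
This is clear if $s=p-1$. Otherwise $\ell(y)\ge C^{-1}y^{q-p+1}$ for $y\ge1$, so \eqref{scale} gives $m\le Cr^{-\nu-(p-q)/(q-p+1)}$. The claim then follows from the choice of $\nu$.

\step{Step 2: There is $x_0=x_{0,n}\in\Omega$ such that, for every fixed $L\ge1$,}
\begin{equation}\label{micro}
\fint_{B_{Lr}(x_0)}(1-v^+)\to0.
\end{equation}
Cover $\Omega$ by finitely many balls of radius $r$ centred in $\Omega$. On one of them, say $B_r(x_0)$, the supremum of $v$ is $1$. By \eqref{two}, \eqref{scale} and \eqref{sandwich} with $k=mr^{\nu-1}$,
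$$m^{1-p}G\le\mu_2r^{-1}|\nabla v|^{p-1}+\mu_2r^{-\nu}|\nabla v|^p+m^{s-p+1}g.$$
Apply Lemma \ref{spread} with $R=Lr$, $K=\mu_2/r$, $\sigma=Cr^{-\nu}$ and $f=m^{s-p+1}g$. Since $KR=\mu_2L$ does not depend on $n$, \eqref{micro} follows from \eqref{source}.

\step{Step 3: There is $\kappa>0$ such that, if $\rho\ge r$ and $B_{4\rho}\subset\Omega$, then}
\begin{equation}\label{decay}
\rho^{p-1}\fint_{B_\rho}|\nabla v|^{p-1}+\rho\fint_{B_\rho}|\nabla v|\le C\Big(\frac r\rho\Big)^{\kappa}.
\end{equation}
For any $\delta>0$, \eqref{two} and \eqref{sandwich} with $k=m\delta$ give
$$m^{1-p}G+g\ge\mu_1\ell(m\delta)\big(|\nabla v|^{p-1}-\delta^{p-1}\big).$$
Also $m^{1-p}G\ge-g$. Therefore, by Lemma \ref{cacc},
$$\rho^{p-1}\fint_{B_\rho}|\nabla v|^{p-1}\le(\rho\delta)^{p-1}+\frac{C}{\rho\,\ell(m\delta)}.$$
Choose $\delta=r^{\nu-1}(r/\rho)^{1-\nu/2}$. As $\rho\le\diam\Omega$, we have $\rho\delta=(r\rho)^{\nu/2}\le C(r/\rho)^{\nu/2}$. As $\ell(y)/y$ is non-increasing and $r\le\rho$, \eqref{scale} gives
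$$\rho\,\ell(m\delta)\ge\rho\,(r/\rho)^{1-\nu/2}\,\ell(mr^{\nu-1})=(\rho/r)^{\nu/2}.$$
This bounds the first term in \eqref{decay} by $C(r/\rho)^{\gamma\nu/2}$. If $p\ge2$, the second term is handled by Jensen's inequality. If $p<2$, we use H\"older's inequality in the form
$$\fint_{B_\rho}\rho|\nabla v|\le\Big(\fint_{B_\rho}(\rho|\nabla v|)^{p-1}\Big)^{p-1}\Big(\fint_{B_\rho}(\rho|\nabla v|)^{p}\Big)^{2-p},$$
where the last factor is bounded by Lemma \ref{cacc}.

\step{Step 4: Conclusion.}
A bounded Lipschitz domain is a John domain in the sense of \cite{MS}. That is, there are $x_*\in\Omega$ and $J\ge1$ such that every $x_0\in\Omega$ is joined to $x_*$ by a $J$-Lipschitz curve $\Gamma:[0,1]\to\Omega$ with
$$\Gamma(0)=x_0,\qquad\Gamma(1)=x_*,\qquad\dist(\Gamma(t),\partial\Omega)\ge t/J.$$
Take $x_0$ from Step 2 and define, for $j\ge0$,
$$t_j=\Big(1-\frac1{8J^2}\Big)^j,\qquad\rho_j=\frac{t_j}{4J},\qquad D_j=B_{\rho_j}(\Gamma(t_j)).$$
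The ball $D_0$ does not depend on $n$, and $B_{4\rho_j}(\Gamma(t_j))\subset\Omega$. Moreover $|\Gamma(t_j)-\Gamma(t_{j+1})|\le\rho_j/2$, so $D_j\cap D_{j+1}$ contains the ball of radius $\rho_j/2$ centred at $\Gamma(t_{j+1})$.

Fix $L\ge1$. For $n$ large, let $i$ be the last index with $\rho_i\ge Lr$. Then $\rho_i\le2Lr$ and $D_i\subset B_{10J^2Lr}(x_0)$, and these two balls have comparable measures. By Step 2, $\fint_{D_i}v\to1$. By the Poincar\'e inequality on each $D_j$ and by \eqref{decay},
$$\Big|\fint_{D_0}v-\fint_{D_i}v\Big|\le C\sum_{j=0}^i\rho_j\fint_{D_j}|\nabla v|\le C\sum_{j=0}^i\Big(\frac r{\rho_j}\Big)^\kappa\le CL^{-\kappa},$$
with $C$ independent of $L$. Letting first $n\to\infty$ and then $L\to\infty$, we obtain $\fint_{D_0}v\to1$.

Finally, \eqref{decay} with $\rho$ fixed shows that $|\nabla v|^{p-1}$ and $|\nabla v|$ tend to $0$ in $L^1_{loc}(\Omega)$. Since $\Omega$ is connected and $|v|\le1$, it follows that $v\to1$ in $L^1(\Omega)$.
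\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $u$ solve $(Q_t)$ with $t\ge0$. By Lemma \ref{lower}, $u\ge-M_0$. Put $m=\max\{1,\|u\|_\infty\}$ and fix a ball with $B_{4\rho}\subset\Omega$ and $\int_{B_\rho}\phi>0$. Lemma \ref{cacc}, applied to $u/m$ with $g=|c|+2b$, gives
\begin{equation}\label{tbound}
t\le Cm^{p-1}.
\end{equation}

Suppose that the theorem is false. Then there are $a_n$, $F_n$ satisfying (A) and (F) with the same data, and corresponding solutions $u_n$ with parameters $t_n\ge0$, such that $\|u_n\|_\infty+t_n\to\infty$. By \eqref{tbound} and the lower bound, $m_n=\sup u_n\to\infty$, and \eqref{two} holds with $g=C(|c|+b+\phi)$. So Proposition \ref{flat} applies to $v_n=u_n/m_n$.

Since $c^+\not\equiv0$, there is $0\le\eta\in C_c^\infty(\Omega)$ with $\int c\eta>0$. Testing with $\eta$ and using (F), we get
$$\Lambda\int_\Omega|\nabla v_n|^{p-1}|\nabla\eta|\ge\int_\Omega c\,(v_n^+)^{p-1}\eta-\frac{1+M_0^{p-1}}{m_n^{p-1}}\int_\Omega b\eta.$$
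The left side tends to $0$ and the right side to $\int c\eta>0$, a contradiction.
\end{proof}

\section{Results}\label{S4}

For $R>1\ge\rho>0$ we set
$$U_R=\{u\in E\mid\|u\|_\infty<R\},\qquad U_{R,\rho}=\{u\in U_R\mid\max u<\rho\}.$$
Assume (A) and (F), and let $M$ be given by Theorem \ref{T1} with $\phi=1$. For $R>M$, the homotopy $\cF+\theta(M+1)$ has no solution on $\partial U_R$, and no solution at all for $\theta=1$. Hence
\begin{equation}\label{zero}
d(\cF,U_R)=0\qquad\mbox{for }R>M.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $u$ be a solution for $\theta\cF$, with $\theta\in[0,1]$. By Lemma \ref{lower}, $u\ge-M_0$. By Corollary \ref{small} with $f=b_0$, $\max u\ne\rho$. For $R>\max\{M,M_0,1\}$ there is thus no solution on $\partial U_{R,\rho}$, and
$$d(\cF,U_{R,\rho})=d(0,U_{R,\rho})=1.$$
This gives $u_1$. By \eqref{zero} and Theorem \ref{degree}(ii), there is also a solution $u_2\in U_R\setminus U_{R,\rho}$, and $\max u_2>\rho$.
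\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The function $F=c(x)(z^+)^s+\mu(x)|\xi|^q$ satisfies (F) with $\psi(y)=y^q$, $b=c$ and $\tau$ large. The bound follows from Theorem \ref{T1}. For $\rho$ small, Theorem \ref{T2} applies with $b_0=\rho^sc$ and gives a solution $u\not\equiv0$. Since $F\ge0$, testing with $u^-$ shows that $u\ge0$, and then $u>0$ by Lemma \ref{WH}.
\end{proof}

Under our assumptions an upper solution need not be strict. We use instead the following alternative, of a kind familiar for ordinary differential equations \cite{DH}. Thanks to Lemma \ref{lower}, no lower solution is required.

\begin{prop}\label{upper}
Assume $(A)$ and $(F)$ with $a=a(x,\xi)$, and let $\beta$ be an upper solution of $(P)$. Then
\begin{enumerate}
\item[(i)] $(P)$ has a solution $u\le\beta$;
\item[(ii)] $(P)$ has a solution $u$ with $\max_{\overline\Omega}(u-\beta)\ge0$;
\item[(iii)] if $\beta+k$ is also an upper solution for some $k>0$, then $(P)$ has two solutions $u_1\lneqq u_2$ with $u_1\le\beta$ and $\max_{\overline\Omega}(u_2-\beta)\ge k$.
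\end{enumerate}
\end{prop}

\begin{proof}
Define
$$\cN(u)=\min\big\{\cF(u),\,\cF(\min\{u,\beta\})\big\},\qquad f_0=-(|c|+2b)(1+\|\beta\|_\infty)^{p-1}.$$
By (F), $f_0\le F(x,\beta,\nabla\beta)$. The map $u\mapsto\min\{u,\beta\}$ is continuous from $X$ to $X$. On bounded subsets of $E$, $\cN(u)$ is bounded below by a fixed function of $L^\tau(\Omega)$, because $\psi\ge0$, and it is bounded above by $\cF(u)$. Hence $\cN_\theta=\theta\cN+(1-\theta)f_0$ is admissible.

\step{Step 1: Proof of {\rm(i)}.}
Let $u$ be a solution for $\cN_\theta$. On $\{u>\beta\}$ we have $\cN_\theta(u)\le F(x,\beta,\nabla\beta)$. Testing with $(u-\beta)^+$, we get
$$\int_{\{u>\beta\}}\big(a(x,\nabla u)-a(x,\nabla\beta)\big)\cdot\nabla(u-\beta)\le0,$$
so $u\le\beta$. It follows that $\cN_\theta(u)=\theta\cF(u)+(1-\theta)f_0$. Lemma \ref{lower}, with $b+|f_0|$ in place of $b$, bounds $u$ from below independently of $\theta$. The solutions for $\theta f_0$ are non-positive and obey the same lower bound. For $R$ large we conclude that
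$$d(\cN,U_R)=d(f_0,U_R)=d(0,U_R)=1.$$
So there is a solution for $\cN$. Every such solution satisfies $u\le\beta$ and solves $(P)$.

\step{Step 2: Proof of {\rm(ii)}.}
Suppose that (ii) fails. Then, for $R$ large, the open set $U=\{u\in U_R\mid u<\beta\mbox{ on }\overline\Omega\}$ contains all solutions for $\cF$, hence all solutions for $\cN$. Since $\cN=\cF$ on $\overline U\cap X$, \eqref{zero} gives the contradiction
$$0=d(\cF,U_R)=d(\cF,U)=d(\cN,U)=d(\cN,U_R)=1.$$

\step{Step 3: Proof of {\rm(iii)}.}
Let $u_2$ be given by (ii), applied to $\beta+k$. We check that $\min\{\beta,u_2\}$ is an upper solution. For $0\le\varphi\in\WL$, let $\chi_\delta=\min\{(\beta-u_2)^+/\delta,1\}$. Test the equation for $u_2$ with $\chi_\delta\varphi$, the inequality for $\beta$ with $(1-\chi_\delta)\varphi$, and add. The term
$$\int_\Omega\varphi\,\big(a(x,\nabla u_2)-a(x,\nabla\beta)\big)\cdot\nabla\chi_\delta$$
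is non-positive and can be dropped. Letting $\delta\to0$ gives the required inequality. Now (i) provides a solution $u_1\le\min\{\beta,u_2\}$, and $u_1\ne u_2$ because $k>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For each $t\in\R$, the function $F+t\phi$ satisfies (F) with $b+|t|\phi$ in place of $b$. By Proposition \ref{upper}(i), $(Q_{t_0})$ has a solution for some $t_0$. By Theorem \ref{T1}, applied to $F+t_0\phi$, the number
$$t^*=\sup\{t\mid(Q_t)\mbox{ has a solution}\}$$
is finite and the solutions with $t\ge t_0$ are uniformly bounded. Lemma \ref{compact} then gives a solution $\beta$ of $(Q_{t^*})$. This proves (ii) and (iii).

Let $t<t^*$ and $R=\|\beta\|_\infty+1$, and choose $k\in\,]0,1]$ with $\omega_R(k)\le t^*-t$. Then $\beta$ and $\beta+k$ are upper solutions of $(Q_t)$, and (i) follows from Proposition \ref{upper}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
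For $\lambda>0$, the right side of $(P_\lambda)$ satisfies (F) with $s=p-1$. For $\lambda\in\,]0,1]$, Lemma \ref{lower} gives a lower bound on the solutions that is independent of $\lambda$. Proposition \ref{flat} applies to any sequence of such solutions whose maxima tend to infinity.

\step{Step 1: Proof of {\rm(i)}.}
Let $\beta$ be the given upper solution. Adding a constant, we may assume $\beta\ge0$. For $\lambda$ small, $k=(\eps/\lambda)^{1/(p-1)}-\max\beta$ is positive, and
$$\lambda c\,\beta^{p-1}\le\eps c^+,\qquad\lambda c\,(\beta+k)^{p-1}\le\eps c^+.$$
Thus $\beta$ and $\beta+k$ are upper solutions of $(P_\lambda)$. Proposition \ref{upper}(iii) gives two solutions $u_{\lambda,1}\lneqq u_{\lambda,2}$ with $-M_0\le u_{\lambda,1}\le\beta$ and $\max u_{\lambda,2}\ge k$. The convergence of $u_{\lambda,2}/\max u_{\lambda,2}$ follows from Proposition \ref{flat}.

\step{Step 2: Proof of {\rm(ii)}.}
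Let $e=q/(q-p+1)$ and choose $0\le\eta\in C_c^\infty(\Omega)$ with $\int c\eta^e>0$. Since $(e-1)q/(p-1)=e$, Young's inequality and the growth of $\psi$ give
$$e\Lambda|\nabla u|^{p-1}\eta^{e-1}|\nabla\eta|\le\mu_1\psi(|\nabla u|)\eta^e+C.$$
Testing $(P_\lambda)$ with $\eta^e$, we obtain $\lambda\int c|u|^{p-2}u\,\eta^e\le C$. If (ii) failed, there would be solutions $u_n$ of $(P_{\lambda_n})$, with $\lambda_n\in\,]0,1]$, such that $m_n=\max u_n$ satisfies $\lambda_nm_n^{p-1}\to\infty$. By Proposition \ref{flat},
$$\lambda_n\int_\Omega c|u_n|^{p-2}u_n\,\eta^e=\lambda_nm_n^{p-1}\Big(\int_\Omega c\eta^e+o(1)\Big)\to\infty,$$
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Fix $\lambda>0$ and denote by $\cF_{\lambda'}$ the right side of $(P_{\lambda'})$. By Lemma \ref{lower}, the solutions with $\lambda'\in[0,\lambda]$ are uniformly bounded from below.

\step{Step 1: If $\lambda'\ge0$, every solution $u\le0$ of $(P_{\lambda'})$ is negative in $\Omega$.}
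We have $\cF_{\lambda'}(u)\le\mu_2\ell(1)(|\nabla u|^{p-1}+|\nabla u|^p)$. For $\sigma$ large, the computation in the proof of Lemma \ref{spread}, without the factor $\chi_\delta$, shows that $1-e^{\sigma u}$ satisfies the assumptions of Lemma \ref{WH} in $\Omega$ with $f=0$. Hence $u<0$ or $u\equiv0$. The second case is excluded because $h\not\equiv0$.

\step{Step 2: There is $\rho\in\,]0,1]$ such that no solution of $(P_{\lambda'})$ with $\lambda'\in[0,\lambda]$ satisfies $0<\max u\le\rho$.}
Otherwise there are such solutions $u_n$ with $0<m_n=\max u_n\to0$. By Lemma \ref{compact} and Step 1, a subsequence converges uniformly to a function that is negative in $\Omega$. Hence $|\{u_n>0\}|\to0$. Corollary \ref{small}, with $f=\lambda m_n^{p-1}c\,\mathbf 1_{\{u_n>0\}}$, gives $\lambda\|c\,\mathbf 1_{\{u_n>0\}}\|_\tau>\eps_0$. This is false for $n$ large.

\step{Step 3: Conclusion.}
For $R$ large, Step 2 gives $d(\cF_\lambda,U_{R,\rho})=d(\cF_0,U_{R,\rho})$. The latter degree is $1$, by the homotopy $\theta\cF_0$, Lemma \ref{lower} and Corollary \ref{small} with $f=0$. So $(P_\lambda)$ has a solution in $U_{R,\rho}$, which is negative by Steps 1 and 2. By \eqref{zero} there is another solution, whose maximum exceeds $\rho$.
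\end{proof}

\section{Complement on the growth conditions}\label{S5}

In this section $\Omega$ is the unit ball and the operator is the $p$-Laplacian.

\begin{prop}
The conclusion of Theorem \ref{T1} fails in each of the following cases:
\begin{enumerate}
\item[(i)] $\psi(y)=y^{p-1}$ and $s=p-1$;
\item[(ii)] $p<N$, $s>N(p-1)/(N-p)$, $\psi(y)=y^q$ with $q=ps/(s+1)$, and $b$, $c$ are bounded.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The function $u=1-|x|^{p'}$ satisfies $-\Delta_pu=N(p')^{p-1}$ and $|\nabla u|^{p-1}=(p')^{p-1}|x|$. Let
$$\mu(x)=\frac{N}{\max\{|x|,1/2\}},\qquad c(x)=N(p')^{p-1}\frac{(1-2|x|)^+}{u(x)^{p-1}}.$$
Then $N\le\mu\le2N$, $c\gneqq0$ is bounded, and every positive multiple of $u$ solves $-\Delta_pu=c\,u^{p-1}+\mu|\nabla u|^{p-1}$.

(ii) Let $\delta=p/(s-p+1)$, so that $\delta(p-1)+p=(\delta+1)q=\delta s<N$. The function $U=(1+|x|^{p'})^{-\delta/p'}$ satisfies
$$-\Delta_pU=\delta^{p-1}\Big(N-\delta s\,\frac{|x|^{p'}}{1+|x|^{p'}}\Big)U^s,\qquad|\nabla U|^q\le\delta^qU^s.$$
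For a small constant $\mu>0$ we therefore have $-\Delta_pU=\mu|\nabla U|^q+\tilde c(x)U^s$ in $\R^N$, with $\tilde c$ between two positive constants. Put $U_k(x)=k^\delta U(kx)$, and let $d_k\in\,]0,1[$ be the value of $U_k$ on $\partial\Omega$. Then $u_k=U_k-d_k$ solves $(P)$ with
$$F_k(x,z,\xi)=\mu|\xi|^q+\tilde c(kx)(z^++d_k)^s.$$
These functions satisfy the two inequalities in (F) with data independent of $k$, whereas $u_k(0)\to\infty$.
\end{proof}

\section{Open problems}\label{S6}

\noindent{\bf Open problem 1.} The example with $q=ps/(s+1)$ uses a small coefficient $\mu$. For constant coefficients and $\mu$ large, interior estimates are proved in \cite{BGV,FSZ}. What is the exact condition on $\mu_1$ under which Theorem \ref{T1} holds in this borderline case?

\smallskip
\noindent{\bf Open problem 2.} The proof of Theorem \ref{T1} uses the geometry of $\Omega$ only through the John condition. For a given $\psi$, which bounded domains admit an a priori bound?

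\smallskip
\noindent{\bf Open problem 3.} For which operators can the hypothesis of Theorem \ref{T4} be replaced by the solvability of $(P_0)$ alone, as in \cite{DJ,DF1}?

\section{Appendix: Proof of Theorem \ref{degree}}

Let $\cN_\theta$ be admissible and let $T_k(y)=\max\{-k,\min\{y,k\}\}$ for $k\ge1$. For $z\in X$, the Minty--Browder theorem gives a unique $u=\cM_{k,\theta}(z)\in\W$ with
$$-\dv a(x,z,\nabla u)=T_k(\cN_\theta(z)).$$
Testing with $u$ and applying Lemma \ref{global}, we see that $u\in X$ and that $\|u\|_\infty$ is bounded when $k$ is bounded. By Lemma \ref{compact} and uniqueness, the map $(k,\theta,z)\mapsto\cM_{k,\theta}(z)$ is continuous and maps bounded sets to relatively compact subsets of $X$.

Let $S\subset E$ be closed and bounded. Since $|T_k(y)|\le|y|$, Lemma \ref{compact} shows that the fixed points of the maps $\cM_{k,\theta}$ lying in $S$ form a relatively compact subset of $X$. Suppose that $u_j=\cM_{k_j,\theta_j}(u_j)\in S$, with $k_j\to\infty$, $\theta_j\to\theta$ and $u_j\to u$ in $X$. Then $T_{k_j}(\cN_{\theta_j}(u_j))\to\cN_\theta(u)$ in $L^1(\Omega)$, so $u\in S$ is a solution for $\cN_\theta$. Consequently:
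\begin{quote}
$(*)$ if $S$ contains no solution for any $\cN_\theta$, then for all large $k$ it contains no fixed point of any $\cM_{k,\theta}$.
\end{quote}

Now let $\cN$ and $U$ be as in the theorem, and let $\cM_k$ be the corresponding maps. Choose $R$ larger than $\|\nabla u\|_p$ for all fixed points $u\in\overline U$ of all the $\cM_k$, and set
$$d(\cN,U)=\deg\big(I-\cM_k,\ \{u\in U\cap X\mid\|\nabla u\|_p<R\},\ 0\big),$$
the Leray--Schauder degree in $X$. By $(*)$ with $S=\partial U$, this is defined for large $k$. It is independent of large $k$ by homotopy, and of $R$ by excision.

Property (i) follows from the definition, since $\cM_k\equiv0$ when $\cN=0$. Property (ii) follows from $(*)$ with $S=\overline U\setminus U_1$ and excision. Property (iii) follows from $(*)$ with $S=\partial U$ and homotopy invariance. \qed

\end{document}
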